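\documentclass[12pt,a4paper]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}
\title{A short proof of the phase transition for the cokernels of $p$-adic band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
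\maketitle

\begin{abstract}
M\'esz\'aros proved that the cokernel of a Haar-uniform band matrix over $\Zp$ of size $n$ and band width $w_n$ is asymptotically Cohen-Lenstra precisely when $w_n-\log_p(n)\to+\infty$. We give a short, self-contained proof that uses linear algebra in place of moments. The method also proves a conjecture of Jang, Kaplan, Lee and Yu on arbitrary zero patterns.
\end{abstract}

\section{Introduction}

Fix a prime $p$. A \emph{Haar-uniform band matrix} of size $n$ and band width $w\ge 1$ is a random matrix $\bB\in M_n(\Zp)$ whose entries $\bB(i,j)$ with $|i-j|\le w$ are independent and Haar-uniform, and whose other entries are zero. The cokernel $\cok(M)$ of a matrix $M\in M_n(\Zp)$ is the quotient of $\Zp^n$ by the submodule that the rows of $M$ generate. We write
\[c_m=\prod_{j=1}^m\left(1-p^{-j}\right)\qquad\text{and}\qquad c_\infty=\prod_{j=1}^\infty\left(1-p^{-j}\right)>0.\]
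A sequence of random $\Zp$-modules $\Gamma_n$ is \emph{asymptotically Cohen-Lenstra} if
\[\lim_{n\to\infty}\PP(\Gamma_n\cong G)=\frac{c_\infty}{|\Aut(G)|}\qquad\text{for every finite abelian $p$-group $G$.}\]

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[M\'esz\'aros \cite{band}]\label{thmmain}
Let $\bB_n$ be a Haar-uniform band matrix of size $n$ and band width $w_n$.
\begin{enumerate}[(a)]
\item If $w_n-\log_p(n)\to+\infty$, then $\cok(\bB_n)$ is asymptotically Cohen-Lenstra.
\item Otherwise, $\cok(\bB_n)$ is not asymptotically Cohen-Lenstra.
\end{enumerate}
\end{theorem}

The limit law comes from the class group heuristics of \cite{CL}, and the case of full matrices is due to Friedman and Washington \cite{FW}. In \cite{band}, part (a) is proved by Wood's moment method \cite{Wood17,Wood19}. Most of the work is an estimate of a sum over $G^n$, by an induction on the subgroups of $G$ and a decomposition of $\{1,\dots,n\}$ into intervals. Part (b) is obtained there from a second moment count of localized kernel vectors. Jang, Kaplan, Lee and Yu \cite[Theorem 2.6]{JKLY} later found a much shorter proof of part (b), which we follow, but they rely on \cite{band} for part (a). Rajagopal \cite{Raj} treats general entry distributions, again by moments, for the larger band width $(\log n)^{1+\delta}$.

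Our contribution is the proof of part (a). It needs neither a moment calculation nor a theorem on the moment problem. Its only tools are Nakayama's lemma and a union bound, together with the invariance of the Haar measure.

\subsection{Comparison with full matrices}

Let $\bH_m$ be a Haar-uniform element of $M_m(\Zp)$. For random finitely generated $\Zp$-modules $\Gamma$ and $\Gamma'$, let $\dTV(\Gamma,\Gamma')$ be the supremum of $|\PP(\Gamma\in S)-\PP(\Gamma'\in S)|$ over all sets $S$ of isomorphism classes. We derive Theorem~\ref{thmmain} from two inequalities, the second of which is from \cite{JKLY}.

\begin{theorem}\label{thmquant}
Let $\bB$ be a Haar-uniform band matrix of size $n$ and band width $w<n$. Then
\begin{enumerate}[(a)]
\item $\dTV(\cok(\bB),\cok(\bH_{w+1}))\le 2(n-w-1)p^{-w-1}$,
\item $\PP(\cok(\bB)=0)\le c_{w+1}\left(1-p^{-w-1}\right)^{n-w-1}$.
\end{enumerate}
\end{theorem}

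Put $x=(n-w-1)p^{-w-1}$. Since $\PP(\cok(\bH_{w+1})=0)=c_{w+1}$, part (b) shows that the distance in part (a) is at least $c_\infty(1-e^{-x})$. So for $x\le 1$ the upper bound $2x$ is sharp up to a constant factor.

Here is the idea behind part (a). Row $k$ is forced to vanish in its first $k-w-1$ coordinates. If the first $k-w-1$ \emph{columns} are linearly independent mod $p$, then combinations of the earlier rows take all possible values in these coordinates. Modulo the earlier rows, the forced zeros then make no difference. In this way independence of the columns keeps the rows independent, and by symmetry independence of the rows keeps the columns independent. Each step fails with probability at most $p^{-w-1}$. The same observation shows that the last $w+1$ rows behave like the rows of $\bH_{w+1}$.

Revealing a matrix one row or column at a time is a standard technique. It was applied to cokernels by Maples \cite{Maples} and by Nguyen and Wood \cite{NW}, and Lvov \cite{Lvov} compares i.i.d.\ matrices with Haar-uniform ones by successive replacements. Closer to our setting, Kang, Lee and Yu \cite[Section 2]{KLY} reduce a matrix with one rectangular block of zeros to a smaller Haar-uniform matrix, and M\'esz\'aros \cite{bidiag} follows the rank increments of block bidiagonal matrices over finite fields. The step that makes this approach work for band matrices is the simultaneous control of rows and columns in Lemmas~\ref{lemmaspan} and~\ref{lemmaindep}.

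\subsection{Arbitrary zero patterns}

The method also gives the following criterion. It was stated as \cite[Conjecture 1.6]{JKLY} and proved there for several families of patterns. It is not used in the proof of Theorem~\ref{thmmain}.

\begin{theorem}\label{thmgeneral}
For each $n$, let $\bM_n$ be a random $n\times n$ matrix over $\Zp$ with independent entries, each of which is either Haar-uniform or identically zero. Then $\cok(\bM_n)$ is asymptotically Cohen-Lenstra if and only if
\[\lim_{n\to\infty}\PP(\bM_n\text{ is invertible mod }p)=c_\infty.\]
\end{theorem}

\medskip

\textbf{Outline of the paper:} Section~\ref{secreduction} reduces the distribution of the cokernel to a question of linear algebra. Section~\ref{secwide} answers this question for band matrices and proves part (a) of Theorems~\ref{thmmain} and~\ref{thmquant}. Part (b) of both theorems is proved in Section~\ref{secnarrow}. Theorem~\ref{thmgeneral} is proved in Section~\ref{secgeneral}, and Section~\ref{secopen} contains two open problems.

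\section{From linear independence to the distribution of the cokernel}\label{secreduction}

A bar denotes the image of a vector or a submodule under reduction mod $p$. We use two standard facts. First, by Nakayama's lemma, a submodule $N\subset\Zp^j$ equals $\Zp^j$ if and only if $\overline{N}=\Fp^j$. Second, a continuous surjective homomorphism of compact groups maps a Haar-uniform element to a Haar-uniform element.

In this section, $\bM$ is an $n\times n$ matrix with independent rows $r_1,\dots,r_n$, where $r_k$ is Haar-uniform on a deterministic submodule $V_k\subset\Zp^n$. Let
\[N_k=\langle r_1,\dots,r_k\rangle\qquad\text{and}\qquad \cR_k=\{\overline{r}_1,\dots,\overline{r}_k\text{ are linearly independent}\}.\]
In particular, $N_0=0$ and $\cR_0$ always holds. By Nakayama's lemma, $\cok(\bM)=0$ if and only if $\cR_n$ holds. Also, on $\cR_k$ the first $k$ rows extend to a basis of $\Zp^n$, so $\Zp^n/N_k\cong\Zp^{n-k}$.

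Given the first $k-1$ rows, the class of $\overline{r}_k$ is uniform in $(\overline{V}_k+\overline{N}_{k-1})/\overline{N}_{k-1}$. On $\cR_{k-1}$, the event $\cR_k$ fails exactly when this class is zero. Hence
\begin{equation}\label{onestep}
\PP(\cR_k^c\mid r_1,\dots,r_{k-1})=p^{\,k-1-\dim(\overline{V}_k+\overline{N}_{k-1})}\qquad\text{on }\cR_{k-1}.
\end{equation}
For example, \eqref{onestep} gives $\PP(\cok(\bH_m)=0)=c_m$. For completeness, we recall the standard argument that extends this to all groups.

\begin{lemma}[Friedman and Washington \cite{FW}]\label{lemmaFW}
As $m\to\infty$, $\cok(\bH_m)$ is asymptotically Cohen-Lenstra.
\end{lemma}
\begin{proof}
Let $G$ be a finite abelian $p$-group. There are $|\Sur(\Zp^m,G)|/|\Aut(G)|$ submodules $N\subset\Zp^m$ with quotient isomorphic to $G$, where $\Sur$ denotes the set of surjective homomorphisms. For each such $N$, all rows of $\bH_m$ lie in $N$ with probability $|G|^{-m}$. Given this, they are independent and Haar-uniform on $N\cong\Zp^m$, so they generate $N$ with probability $c_m$. Therefore
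\[\PP(\cok(\bH_m)\cong G)=\frac{c_m}{|\Aut(G)|}\cdot\frac{|\Sur(\Zp^m,G)|}{|G|^m}.\]
The last fraction is the probability that $m$ independent uniform elements generate $G$. It tends to $1$, since each proper subgroup contains all of them with probability at most $p^{-m}$.
\end{proof}

The next lemma compares $\bM$ with $\bH_m$.

\begin{lemma}\label{lemmacompare}
Let $1\le m\le n$, and let $\cE$ be the event that $\cR_{n-m}$ holds and $V_k+N_{k-1}=\Zp^n$ for all $n-m<k\le n$. Then
\[\dTV(\cok(\bM),\cok(\bH_m))\le\PP(\cE^c).\]
\end{lemma}
\begin{proof}
Take Haar-uniform $\lambda_{k,j}\in\Zp$ and $h_k\in\Zp^n$, independent of each other and of $\bM$. Let $\bM'$ be obtained from $\bM$ by replacing $r_k$, for each $k>n-m$, with
\[r_k'=\begin{cases}r_k+\sum_{j<k}\lambda_{k,j}r_j&\text{if }V_k+N_{k-1}=\Zp^n,\\ h_k&\text{otherwise.}\end{cases}\]
On $\cE$, the matrix $\bM'$ arises from $\bM$ by invertible row operations, so $\cok(\bM')=\cok(\bM)$.

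Condition on all $r_i$, $\lambda_{i,j}$ and $h_i$ with $i<k$. This determines the first $k-1$ rows of $\bM'$, and also which case applies to $r_k'$. In the first case, $r_k'$ is the image of the Haar-uniform element $(r_k,\lambda_{k,1},\dots,\lambda_{k,k-1})$ under a surjective homomorphism $V_k\times\Zp^{k-1}\to\Zp^n$. So in both cases $r_k'$ is conditionally Haar-uniform on $\Zp^n$. Thus the last $m$ rows of $\bM'$ are Haar-uniform on $\Zp^n$, independent of each other and of $r_1,\dots,r_{n-m}$.

Now condition on $r_1,\dots,r_{n-m}$, and suppose that $\cR_{n-m}$ holds. Then $\cok(\bM')$ is the quotient of $\Zp^n/N_{n-m}\cong\Zp^m$ by $m$ independent Haar-uniform elements, so it has the law of $\cok(\bH_m)$. Hence, for every set $S$ of isomorphism classes,
\[\PP(\cok(\bM)\in S)\le\PP(\cR_{n-m}\cap\{\cok(\bM')\in S\})+\PP(\cE^c)\le\PP(\cok(\bH_m)\in S)+\PP(\cE^c).\]
Applying this to $S$ and to its complement proves the lemma.
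\end{proof}

\section{Wide bands}\label{secwide}

We now take $\bM=\bB$, a Haar-uniform band matrix of size $n$ and band width $w<n$. Then $V_k$ consists of the vectors in $\Zp^n$ supported in $[k-w,k+w]$. Let $U_k$ be the module of vectors in $\Zp^n$ supported in $[1,k+w]$. Clearly,
\begin{equation}\label{contain}
V_k+N_{k-1}\subset U_k\qquad\text{and}\qquad\dim\overline{U}_k=\min(k+w,n).
\end{equation}
Let $\cC_j$ be the event that the first $j$ columns of $\bB$ are linearly independent mod $p$, with the convention that $\cC_j$ always holds for $j\le 0$. The events $\cC_j$ decrease as $j$ grows.

\begin{lemma}\label{lemmaspan}
Let $1\le k\le n$. The event $\cC_{k-w-1}$ is determined by $r_1,\dots,r_{k-1}$, and on this event $V_k+N_{k-1}=U_k$.
\end{lemma}
\begin{proof}
Put $j=k-w-1$. If $j\le 0$, then $V_k=U_k$ and there is nothing to prove. Otherwise, the first $j$ columns vanish below row $j+w=k-1$. So $\cC_j$ says that the upper left $(k-1)\times j$ corner of $\bB$ has rank $j$ mod $p$, which depends only on $r_1,\dots,r_{k-1}$. In that case, the rows of this corner generate $\Zp^j$ by Nakayama's lemma. Therefore every $u\in U_k$ agrees with some $v\in N_{k-1}$ in the first $j$ coordinates. The difference $u-v$ is supported in $[k-w,k+w]$, so it lies in $V_k$.
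\end{proof}

\begin{lemma}\label{lemmaindep}
For $0\le j\le n-w$, we have $\PP(\cR_j\cap\cC_j)\ge 1-2jp^{-w-1}$.
\end{lemma}
\begin{proof}
Let $1\le k\le n-w$. By Lemma~\ref{lemmaspan}, the event $\cR_{k-1}\cap\cC_{k-w-1}$ is determined by the first $k-1$ rows, and on it $\dim(\overline{V}_k+\overline{N}_{k-1})=k+w$. So \eqref{onestep} gives
\[\PP(\cR_{k-1}\cap\cC_{k-1}\cap\cR_k^c)\le\PP(\cR_{k-1}\cap\cC_{k-w-1}\cap\cR_k^c)\le p^{-w-1}.\]
The transpose of $\bB$ has the same law as $\bB$, so we also have
\[\PP(\cR_{k-1}\cap\cC_{k-1}\cap\cC_k^c)\le p^{-w-1}.\]
Thus $k$ is the first index at which $\cR_k\cap\cC_k$ fails with probability at most $2p^{-w-1}$. Summing over $1\le k\le j$ gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmquant}(a)]
Let $m=w+1$, and suppose that $\cR_{n-m}\cap\cC_{n-m}$ holds. For $n-m<k\le n$, we have $k-w-1\le n-m$ and $k+w\ge n$. So $\cC_{k-w-1}$ holds, and Lemma~\ref{lemmaspan} gives $V_k+N_{k-1}=U_k=\Zp^n$. Hence the event $\cE$ of Lemma~\ref{lemmacompare} contains $\cR_{n-m}\cap\cC_{n-m}$. By Lemma~\ref{lemmaindep}, $\PP(\cE^c)\le 2(n-w-1)p^{-w-1}$, and Lemma~\ref{lemmacompare} finishes the proof.
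\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(a)]
For $n\ge 2$, replacing $w_n$ with $\min(w_n,n-1)$ changes neither $\bB_n$ nor the hypothesis, so we may assume that $w_n<n$. The hypothesis says that $np^{-w_n}\to 0$. Hence $\dTV(\cok(\bB_n),\cok(\bH_{w_n+1}))\to 0$ by Theorem~\ref{thmquant}(a). Since $w_n\to\infty$, the statement follows from Lemma~\ref{lemmaFW}.
\end{proof}

\section{Narrow bands}\label{secnarrow}

The argument in this section is that of \cite[Theorem 2.6]{JKLY}.

\begin{proof}[Proof of Theorem~\ref{thmquant}(b)]
By \eqref{onestep} and \eqref{contain},
\[\PP(\cok(\bB)=0)=\PP(\cR_n)\le\prod_{k=1}^n\left(1-p^{\,k-1-\min(k+w,n)}\right)=c_{w+1}\left(1-p^{-w-1}\right)^{n-w-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(b)]
There is a constant $K$ such that $w_n\le\log_p(n)+K$ for infinitely many $n$. Take such an $n$, so large that $w=w_n$ satisfies $w+2\le n/2$. Since
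\[\frac{c_\infty}{c_{w+1}}\ge 1-\sum_{j\ge w+2}p^{-j}\ge 1-p^{-w-1},\]
Theorem~\ref{thmquant}(b) gives
\[\PP(\cok(\bB_n)=0)\le c_\infty\left(1-p^{-w-1}\right)^{n-w-2}\le c_\infty\exp\left(-\tfrac12 np^{-w-1}\right)\le c_\infty\exp\left(-\tfrac12p^{-K-1}\right).\]
The right hand side is a constant smaller than $c_\infty$. So the Cohen-Lenstra limit fails already for the trivial group.
\end{proof}

This completes the proof of Theorem~\ref{thmmain}.

\section{General zero patterns}\label{secgeneral}

In this section we prove Theorem~\ref{thmgeneral}. The condition is necessary, as we see by taking $G=0$. For the converse, apply the notation of Section~\ref{secreduction} to $\bM=\bM_n$, and assume that $\pi_n=\PP(\cR_n)$ tends to $c_\infty$.

Fix $m\ge 1$, and let $n\ge m$. For $n-m<k\le n$, define
\[\cF_k=\cR_{n-m}\cap\{V_k+N_{n-m}\ne\Zp^n\}.\]
Reveal the first $n-m$ rows, then row $k$, and then the remaining $m-1$ rows. Formula \eqref{onestep} applies to this order as well. On $\cR_{n-m}\setminus\cF_k$, the vector $\overline{r}_k$ avoids $\overline{N}_{n-m}$ with conditional probability $1-p^{-m}$. On $\cF_k$, Nakayama's lemma gives $\dim(\overline{V}_k+\overline{N}_{n-m})\le n-1$, so this probability is at most $1-p^{-m+1}$. The remaining rows preserve linear independence with conditional probability at most $c_{m-1}$. Therefore
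\begin{align}
\pi_n&\le c_{m-1}\left((1-p^{-m})\PP(\cR_{n-m}\setminus\cF_k)+(1-p^{-m+1})\PP(\cF_k)\right)\nonumber\\
&\le c_m\PP(\cR_{n-m})-c_\infty p^{-m}\PP(\cF_k).\label{loss}
\end{align}
By \eqref{onestep}, we also have $\PP(\cR_{n-m})\le c_n/c_m$. So \eqref{loss} gives both
\[\PP(\cR_{n-m})\ge\frac{\pi_n}{c_m}\qquad\text{and}\qquad\PP(\cF_k)\le\frac{p^m(c_n-\pi_n)}{c_\infty}.\]
Since $N_{n-m}\subset N_{k-1}$ for $k>n-m$, the event $\cE$ of Lemma~\ref{lemmacompare} contains $\cR_{n-m}\setminus\bigcup_k\cF_k$. As $c_n-\pi_n\to 0$, we obtain
\[\limsup_{n\to\infty}\dTV(\cok(\bM_n),\cok(\bH_m))\le\limsup_{n\to\infty}\left(1-\frac{\pi_n}{c_m}+\frac{mp^m(c_n-\pi_n)}{c_\infty}\right)=1-\frac{c_\infty}{c_m}.\]
Letting $m\to\infty$ and using Lemma~\ref{lemmaFW}, we get Theorem~\ref{thmgeneral}.\qed

\section{Open problems}\label{secopen}

\subsection{The critical window}

M\'esz\'aros \cite{band} conjectures that $\cok(\bB_n)$ has a limit law along subsequences on which $w_n-\log_p(n)$ has a finite limit. Our argument stops at the first linear dependence among the leading rows or columns, and in this regime the probability of such a dependence no longer tends to zero.

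\begin{problem}
Continue the argument of Section~\ref{secwide} past the first dependence, and use it to identify the conjectured limit.
\end{problem}

\subsection{Convergence of moments}

It is also asked in \cite{band} whether, for an arbitrary zero pattern, a Cohen-Lenstra limit forces the surjective moments to converge to $1$. By Theorem~\ref{thmgeneral}, this question takes the following form.

\begin{problem}
Let $\bM_n$ be as in Theorem~\ref{thmgeneral}, and suppose that $\PP(\bM_n\text{ is invertible mod }p)\to c_\infty$. Does it follow that $\mathbb{E}|\Sur(\cok(\bM_n),G)|\to 1$ for every finite abelian $p$-group $G$?
\end{problem}

\end{document}
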